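\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fast}{\mathbf{Fast}}
\newcommand{\Far}{\mathrm{Far}}
\newcommand{\din}{d_{\mathrm{in}}}

\begin{document}
\title[The modulus of continuity of the Peano curve]{The exact modulus of continuity of the Peano curve in the directed landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the directed landscape, the tree of semi-infinite geodesics and its dual are separated by a space-filling curve parametrized by area. Basu and Bhatia showed that, in the intrinsic metric, this curve is H\"older continuous of every order below $1/5$ but not of order $1/5$. We prove that its exact modulus of continuity is $\delta^{1/5}\log^{3/10}(1/\delta)$, with deterministic upper and lower constants. This rests on matching upper and lower tail bounds, with exponents $5/2$ and $5/3$, for the two coordinates of the curve. We also obtain a law of the iterated logarithm, the exact variation gauge, the fifth variation along arbitrary deterministic partitions, and a dimension formula valid for all sets simultaneously.
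\end{abstract}
\maketitle

\section{Introduction}

A one-ended planar tree and its dual are separated by a space-filling curve, whose regularity records how narrow the gap between the trees can become. For the Brownian web, this curve was built by T\'oth and Werner \cite{TW98}, and Dumaz \cite{Dum11} used the Brownian description of the trees to find its tails and a law of the iterated logarithm. For Schramm--Loewner evolutions, including space-filling ones, Holden and Yuan \cite{HY22} identified the modulus of continuity and the variation gauge up to constants. We answer these questions for the corresponding curve in the Kardar--Parisi--Zhang (KPZ) class, where the branches of the tree are strongly dependent.

The directed landscape \cite{DOV18} is a random continuous function $\cL(x,s;y,t)$, defined for $s<t$, which satisfies
\[
\cL(x,s;y,t)=\max_{z}\{\cL(x,s;z,r)+\cL(z,r;y,t)\},\qquad s<r<t.
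\]
A geodesic is a continuous path along which $\cL$ is additive. Every $p=(x,s)$ is the starting point of at least one geodesic $\Gamma_p\colon[s,\infty)\to\RR$ with $\Gamma_p(t)/t\to0$. In this paper, `semi-infinite geodesic' always refers to such a path. These geodesics form a tree, which is interlaced with a dual tree of downward paths called interfaces \cite{RV21,Bha23}.

Basu and Bhatia \cite{BB23} constructed the Peano curve $\eta=(\eta_h,\eta_u)\colon\RR\to\RR^2$ running between the two trees and parametrized by area. They proved that, for the intrinsic metric
\[
\din((x,s),(y,t))=|x-y|^{1/2}+|s-t|^{1/3},
\]
the curve is locally H\"older continuous of every order below $1/5$, and is not $1/5$ H\"older continuous on any interval.

\subsection{The main results}
Throughout, $\star$ stands for either of the indices $h,u$, and $H=H_\star$ is the scaling exponent of $\eta_\star$, that is,
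\[
H_h=2/5,\qquad H_u=3/5.
\]
All intervals $I$ are compact and non-degenerate. Let
\[
\omega_\star(I,\delta)=\sup\{|\eta_\star(v)-\eta_\star(w)|:v,w\in I,\ |v-w|\le\delta\},
\]
and define $\omega_{\mathrm{in}}(I,\delta)$ in the same way using $\din(\eta(v),\eta(w))$.

\begin{theorem}\label{t:mod}
There are deterministic constants $0<a_\star\le b_\star<\infty$ such that almost surely, for every interval $I$,
\[
\liminf_{\delta\to0}\frac{\omega_\star(I,\delta)}{\delta^{H}\log^{1-H}(1/\delta)}=a_\star,\qquad
\limsup_{\delta\to0}\frac{\omega_\star(I,\delta)}{\delta^{H}\log^{1-H}(1/\delta)}=b_\star .
\]
Consequently, the ratio $\omega_{\mathrm{in}}(I,\delta)/(\delta^{1/5}\log^{3/10}(1/\delta))$ has lower limit $\sqrt{a_h}$ and upper limit $\sqrt{b_h}$.
\end{theorem}

This contains both H\"older results of \cite{BB23}. The logarithmic exponents come from the tails of $\eta$. In \cite[Section 4]{BB23}, the tails of $\eta_u$ and $\eta_h$ are bounded above by $\exp(-ct^{5/11})$ and $\exp(-ct^{30/77})$, and no quantitative lower bound is given. The correct exponents are $5/2$ and $5/3$.

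\begin{theorem}\label{t:tail}
There are constants $c,C>0$ such that for all $t\ge1$,
\[
\exp(-Ct^{1/(1-H)})\le\PP(|\eta_\star(1)|>t)\le\PP\Big(\sup_{[0,1]}|\eta_\star|>t\Big)\le C\exp(-ct^{1/(1-H)}).
\]
\end{theorem}

At a fixed time, the logarithm in Theorem \ref{t:mod} is replaced by an iterated one. Write $\phi_\star(\delta)=\delta^H(\log\log(1/\delta))^{1-H}$.

\begin{theorem}\label{t:lil}
There are deterministic constants $\Lambda_\star\in(0,\infty)$ such that for each fixed $v$, almost surely,
\[
\limsup_{\delta\downarrow0}|\eta_\star(v+\delta)-\eta_\star(v)|/\phi_\star(\delta)=\Lambda_\star.
\]
\end{theorem}

The fifth variation of $\eta$ was obtained in \cite{BB23} along partitions given by an independent Poisson process. We treat arbitrary deterministic partitions, and we also find the gauge appropriate to the supremum over all partitions. For small $x>0$, let $\psi_\star(x)=x^{1/H}(\log\log(1/x))^{1-1/H}$, and set $\psi_\star(0)=0$. The symbol $\Delta$ denotes an increment over an interval of a partition.

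\begin{theorem}\label{t:var}
\begin{enumerate}
\item Along any deterministic sequence of partitions of an interval $I$ with mesh tending to $0$, and in $L^p$ for every $p<\infty$,
\[
\sum\big(|\Delta\eta_u|^{5/3}+|\Delta\eta_h|^{5/2}\big)\longrightarrow |I|\;\EE\big(|\eta_u(1)|^{5/3}+|\eta_h(1)|^{5/2}\big).
\]
\item There are deterministic constants $m_\star\in(0,\infty)$ such that almost surely, for every interval $I$, the supremum of $\sum\psi_\star(|\Delta\eta_\star|)$ over all partitions of $I$ of mesh at most $\delta$ converges to $m_\star|I|$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

Let $\dim_{\mathrm{in}}$ denote Hausdorff dimension for $\din$. In \cite{BB23}, it is shown that $\dim\eta^{-1}(A)\ge(\dim_{\mathrm{in}}A)/5$ for all $A$, and an upper bound is given under an assumption on the expected area of the neighbourhoods of $A$. No assumption is needed.

\begin{theorem}\label{t:dim}
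Almost surely, for all $E\subseteq\RR$ and all $A\subseteq\RR^2$, we have $\dim_{\mathrm{in}}\eta(E)=5\dim E$ and $\dim\eta^{-1}(A)=(\dim_{\mathrm{in}}A)/5$.
\end{theorem}

This is an analogue of Kaufman's theorem for planar Brownian motion \cite{Kau69}; see \cite{GHM20,Zha26} for related results on Schramm--Loewner evolutions.

Our last statement is a coalescence estimate which underlies all the upper bounds. Let $V(t)$ be the area of the set of points $(y,s)$ with $0<s<t$ and $y>\Gamma_0(s)$ that have a semi-infinite geodesic agreeing with $\Gamma_0$ on $[t,\infty)$. This is the volume accumulated to the right of $\Gamma_0$ from \cite{BB23}, where the upper bound below is proved with $3/11$ in place of $3/2$. A version of that estimate is applied to dynamical last passage percolation in \cite{Bha25}.

\begin{proposition}\label{p:vol}
There are constants $c,C>0$ such that for all $\epsilon\in(0,1]$,
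\[
\exp(-C\epsilon^{-3/2})\le\PP(V(1)\le\epsilon)\le C\exp(-c\epsilon^{-3/2}).
\]
\end{proposition}

The exponent $3/2$ is also the small ball exponent for a single geodesic \cite{BB21}.

All the exponents and gauges above are optimal, but we do not compute the constants. We expect that $a_\star=b_\star$ and that $t^{-1/(1-H)}\log\PP(|\eta_\star(1)|>t)$ converges, but we do not prove either statement.

\smallskip\noindent\textbf{Notational comments.} Paths are functions of the second coordinate and are identified with their graphs. The letters $c,C$ denote positive constants that may change from line to line, and $x_+=\max(x,0)$.

\smallskip\noindent\textbf{Organization of the paper.} Section \ref{s:outline} outlines the proofs and Section \ref{s:prelim} lists the results that we quote. Section \ref{s:tail} proves Theorems \ref{t:mod}--\ref{t:lil} assuming two estimates, which are established in Sections \ref{s:vol} and \ref{s:lens}. Sections \ref{s:dim} and \ref{s:var} prove Theorems \ref{t:dim} and \ref{t:var}.

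\section{Outline of the proofs}\label{s:outline}

Consider a chain of $N$ boxes of height $N^{-3/5}$ and width $N^{-2/5}$, arranged diagonally. Its area is $1$, and a curve crossing it moves by $N^{1-H_\star}$ in the coordinate $\star$. The content of Theorem \ref{t:tail} is that such a crossing has probability $e^{-\Theta(N)}$.

\subsection{The upper bounds}
As in \cite{BB23}, we reduce the upper bounds to an estimate on $V$ and use a percolation argument of the type introduced in \cite{BSS14}. The new ingredient is a local event, with probability close to $1$, on which a geodesic crossing a unit time strip collects a definite area \emph{whatever happens above the strip}. This removes the need for barriers and for a uniform bound on Busemann increments.

\subsection{The lower bounds}
The idea of trapping $\eta$ between two nearby paths is taken from the proof in \cite{BB23} that $\eta_u(1)$ has unbounded support. We need to keep two geodesics close but separate for time $N$ at a cost of only $e^{-CN}$. Revealing the landscape downwards one strip at a time, we plant two heavy parallel segments in each strip, using the large deviation principle of \cite{DDV24}. The side that currently lags receives the heavier segment, so that neither geodesic gains by joining the other. An exponentially weighted sum controls the competition from distant parts of the strip.

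\subsection{The remaining results}
The constants are deterministic by ergodicity. Theorem \ref{t:var}(1) follows from ergodicity and self-similarity, and Theorem \ref{t:var}(2) from the method of Taylor \cite{Tay72}. Theorem \ref{t:dim} is a short counting argument, for which the H\"older continuity proved in \cite{BB23} would suffice.

\section{Preliminaries}\label{s:prelim}

\subsection{The Peano curve}
An interface $\Upsilon_p$ is a downward semi-infinite path from $p$ whose interior avoids the interiors of all semi-infinite geodesics. A \emph{corner} is a triple $(p,\Upsilon_p,\Gamma_p)$, and every point belongs to at least one corner. The following facts are from \cite[Theorem 2 and Section 3.1]{BB23}; the first two hold almost surely.
\begin{itemize}
\item[(P1)] The corners are in bijection with times $v\in\RR$, and $\eta(v)$ is the base point of the corner $v$. Joining the two paths of this corner gives a continuous function $\Xi_v\colon\RR\to\RR$, and $\Xi_v\le\Xi_w$ whenever $v\le w$.
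\item[(P2)] The curve $\eta$ is continuous and onto, $\eta(0)=0$, and $\eta([v,w])$ has area $w-v$. The points visited more than once are the interior points of semi-infinite geodesics and of interfaces. They form a null set which does not contain $0$.
\item[(P3)] For fixed $v\in\RR$ and $\beta>0$, each of the curves $\eta(v+\cdot)-\eta(v)$, $(\beta^{-H_\star}\eta_\star(\beta\,\cdot))_{\star=h,u}$ and $-\eta(-\,\cdot)$ has the law of $\eta$.
\end{itemize}
We will repeatedly use two consequences of (P1). If $\eta(v)$ is strictly to the right (left) of $\Xi_w$, then $v>w$ (respectively $v<w$). If $w\le v\le w'$, then $\eta(v)$ lies weakly between $\Xi_w$ and $\Xi_{w'}$.

Reflecting the landscape in the vertical axis turns $\eta(v)$ into $(-\eta_h(-v),\eta_u(-v))$. Together with (P3), this shows that the processes $-\eta_u$ and $\eta_u$ have the same law.

\subsection{Required results from the directed landscape literature}
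Let $\cF_t$ be the completed $\sigma$-algebra generated by the landscape at times in $[t,\infty)$.
\begin{itemize}
\item[(L1)] \cite[Section 10]{DOV18} The restrictions of $\cL$ to time strips with disjoint interiors are independent. The law of $\cL$ is invariant under translations and the reflection $x\mapsto-x$. For $r>0$ and $\theta\in\RR$, it is shared by
\begin{gather*}
\cL^{(r)}(x,s;y,t)=r^{-1/3}\cL(r^{2/3}x,rs;r^{2/3}y,rt),\\
\cL(x+\theta s,s;y+\theta t,t)+\theta^2(t-s)+2\theta(y-x).
\end{gather*}
In particular, $\cL(x,0;y,1)+(x-y)^2$ is stationary in $(x,y)\in\RR^2$.
\item[(L2)] \cite[Corollary 10.7]{DOV18} There is a random $\mathfrak C$ with $\PP(\mathfrak C>m)\le Ce^{-cm^{3/2}}$ such that for all $z=(x,s;y,t)$,
\[
\Big|\cL(z)+\frac{(x-y)^2}{t-s}\Big|\le\mathfrak C\,(t-s)^{1/3}\log^{4/3}\Big(\frac{2(\|z\|+2)}{t-s}\Big)\log^{2/3}(\|z\|+2).
\]
\item[(L3)] (\cite{DSV22,Bha23}, as stated in \cite[Section 3.2]{BB23}.) Almost surely, any sequence of geodesics whose endpoints converge to $(x,s)$ and $(y,t)$, with $s<t$, has a subsequence converging uniformly to a geodesic between these points. On each compact subinterval of $(s,t)$, this subsequence eventually equals its limit.
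\item[(L4)] \cite{RV21,BSS22} There is a continuous Busemann function $B\colon\RR^2\to\RR$, defined up to an additive constant, such that
\[
B(x,s)=\max_y\{\cL(x,s;y,t)+B(y,t)\},\qquad s<t.
\]
Every $\Gamma_{(x,s)}$ passes through a maximizer. Conversely, a geodesic from $(x,s)$ to a maximizer $(y,t)$, followed by any $\Gamma_{(y,t)}$, is a semi-infinite geodesic. For fixed $t$, the process $B(\cdot,t)-B(0,t)$ is an $\cF_t$-measurable two-sided Brownian motion of variance $2$.
\item[(L5)] \cite[Sections 3.3 and 4]{BB23} We have $\PP(\sup_{[0,1]}|\Gamma_0|\ge r)\le Ce^{-cr^3}$ for all $r>0$.
\item[(L6)] \cite[Proposition 3.3]{HP24} Let $E$ be an event determined by the values $\cL(x,s;y,t)$ with $0\le s<t\le1$ and $x,y\le0$, and let $E'$ be determined by those with $0\le s<t\le1$ and $x,y\ge k>0$. Then $|\PP(E\cap E')-\PP(E)\PP(E')|\le Ce^{-ck^3}$.
\end{itemize}
The last input is a special case of the lower bound in \cite[Theorem 1.1]{DDV24}. For $\ell\ge1$ and $\rho=(\rho_-,\rho_+)\in(0,\infty)^2$, set $\sL(x,s;y,t)=\ell^{-2}\cL(\ell x,s;\ell y,t)$ and
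\[
e_\rho(x,s;y,t)=\sup_\gamma\int_s^t\big(\rho_-\ind\{\gamma=-1\}+\rho_+\ind\{\gamma=1\}-\dot\gamma^2\big),\qquad 0\le s<t\le1,
\]
where $\gamma$ ranges over absolutely continuous paths from $(x,s)$ to $(y,t)$. Let $A_\rho(L)$ be the event that the supremum of $|\sL-e_\rho|$ over $|x|,|y|\le L$ and $0\le s<t\le1$ is less than $1/2$.
\begin{itemize}
\item[(L7)] For fixed $\rho$ and $L$, we have $\liminf_{\ell\to\infty}\ell^{-3}\log\PP(A_\rho(L))\ge-\frac43(\rho_-^{3/2}+\rho_+^{3/2})$.
\end{itemize}

\subsection{A zero-one law}
\begin{lemma}\label{l:01}
Let $F$ be a measurable functional on continuous curves. If $F$ is invariant under all the shifts in (P3), or under all the scalings in (P3), then $F(\eta)$ is almost surely constant.
\end{lemma}
\begin{proof}
The Peano curve of the landscape translated by a fixed point $p$ is $\eta(v_p+\cdot)-p$, where $\eta(v_p)=p$. So in the first case $F(\eta)$, viewed as a function of $\cL$, is a.s.\ invariant under the unit time translation. This translation is ergodic, since $\cL$ is a function of its i.i.d.\ restrictions to the strips $\RR\times[n,n+1]$.

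In the second case, $F(\eta)$ is invariant under $\cL\mapsto\cL^{(r)}$. By continuity and the composition law, $\cL$ is determined by its restrictions to the time intervals $[1/n,n]$ and $[-n,-1/n]$, $n\ge2$. An event depending on these two intervals is independent of its image under the scaling with $r>n^2$. Approximating an invariant event $E$ by such events gives $\PP(E)=\PP(E)^2$.
\end{proof}

\section{Tail estimates and the modulus of continuity}\label{s:tail}

In this section we assume the upper bound in Proposition \ref{p:vol}, together with Proposition \ref{p:fast} below. Given $\ell\ge1$, call a point $(x,t)$ \emph{calm} if
\[
|B(x+y,t)-B(x,t)|\le(\ell^2+\ell|y|)/10\qquad\text{for all }y\in\RR.
\]
By (L4), this event is in $\cF_t$ and has a probability $q_0>0$ not depending on $(x,t)$. Let $\Fast_N(x,t)$ be the event that whenever $\eta(v)=(x,t)$, there is a $w$ with
\[
|w-v|\le12\ell N,\qquad |\eta_\star(w)-\eta_\star(v)|\ge N/8\quad\text{for }\star=h,u.
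\]

\begin{proposition}\label{p:fast}
There exist $\ell\ge1$ and $p_0\in(0,1)$ with the following property. For every $(x,t)$ and every integer $N\ge10$, there are events $E'\in\cF_{t+1}$ and $E\in\cF_{t-1}$ such that $E\subseteq\Fast_N(x,t)$ almost surely, and
\[
\PP(E'\mid\cF_{t+N})\ge p_0^{N-1}\ind\{(x+\ell N/4,t+N)\text{ is calm}\},\qquad \PP(E\mid\cF_{t+1})\ge p_0^2\,\ind_{E'}.
\]
\end{proposition}

We fix this value of $\ell$. The proposition will also be applied to $\cL^{(r)}$. If $\Fast_N(x,t)$ holds for $\cL^{(r)}$ and $\eta(v)=(r^{2/3}x,rt)$, then there is a $w$ with
\begin{equation}\label{e:fast}
|w-v|\le\delta:=12\ell Nr^{5/3},\qquad|\eta_\star(w)-\eta_\star(v)|\ge Nr^{5H/3}/8= c\,\delta^HN^{1-H}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:tail} and of the lower bound in Proposition \ref{p:vol}]
\emph{Upper bound for $\eta_u$.} We begin with the reduction to $V$ from \cite{BB23}. Suppose that $\eta_u(v)>t$ for some $v\in[0,1]$. Let $p$ be a point counted in $V(t)$, and let $w$ be the time of a corner at $p$ whose geodesic agrees with $\Gamma_0$ on $[t,\infty)$. As $p$ is strictly to the right of $\Xi_0$, we have $w>0$. If $w>v$, then $\Xi_0\le\Xi_v\le\Xi_w$, and so $\Xi_v=\Gamma_0$ on $(t,\eta_u(v))$. This is impossible, because $\Xi_v$ is an interface there. Hence $p\in\eta([0,1])$, and so $V(t)\le1$. Since $V(t)$ has the law of $t^{5/3}V(1)$ and $\eta_u$ is symmetric,
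\begin{equation}\label{e:uV}
\PP\Big(\sup_{[0,1]}|\eta_u|>t\Big)\le2\,\PP(V(1)\le t^{-5/3})\le Ce^{-ct^{5/2}}.
\end{equation}

\emph{Upper bound for $\eta_h$.} Given $x\ge1$, set $t=x^{2/3}$. Let $w_\pm$ be the times of corners at $(\pm x/2,-t)$. By (L5) and \eqref{e:uV}, outside an event of probability
\[
Ce^{-cx^3/t^2}+Ce^{-ct^{5/2}}\le Ce^{-cx^{5/3}},
\]
we have $|\Xi_{w_\pm}\mp x/2|<x/2$ on $[-t,t]$ and $\sup_{[0,1]}|\eta_u|<t$. In this case the origin is strictly between the paths $\Xi_{w_\pm}$, so $w_-<0<w_+$. Moreover $w_+>1$, since $\eta_u(w_+)=-t$. Thus $\eta([0,1])$ lies between the two paths, and $\sup_{[0,1]}|\eta_h|\le x$.

\emph{Lower bounds.} Proposition \ref{p:fast} gives $\PP(\Fast_N(0,0))\ge q_0p_0^{N+1}$. Write $Z=\sup_{[0,1]}|\eta_\star|$. By scaling and time reversal, $2\PP(Z\ge cN^{1-H})\ge q_0p_0^{N+1}$ for all $N\ge10$. Therefore $\PP(Z>t)\ge\exp(-Ct^{1/(1-H)})$ for $t\ge1$. By \eqref{e:uV}, this gives the lower bound in Proposition \ref{p:vol}.

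To pass from $Z$ to $\eta_\star(1)$, divide $[0,1]$ into $n$ equal parts. By (P3),
\[
\PP(Z>2t)\le n\,\PP(|\eta_\star(1)|>t)+n\,\PP(Z>n^Ht).
\]
If $n$ is a large enough constant, the bounds just proved show that the last term is at most half of the left side for all large $t$. This gives the claimed lower bound for large $t$, and hence for all $t\ge1$ after increasing $C$.
\end{proof}

Let $O_{k,j}$ be the oscillation of $\eta_\star$ on $[j2^{-k},(j+2)2^{-k}]$. Every interval of length at most $2^{-k}$ is contained in an interval of this form. By (P3) and Theorem \ref{t:tail},
\begin{equation}\label{e:osc}
\PP(O_{k,j}>2^{-kH}t)\le C\exp(-ct^{1/(1-H)}),\qquad t>0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:mod}]
Write $a(I)$ and $b(I)$ for the lower and upper limits in the statement. By (P3), the law of $b(I)$ does not depend on $I$. Since $b(I)$ is increasing in $I$, we get $b(I)=b(I')$ a.s.\ whenever $I\subseteq I'$. So a.s.\ $b(I)$ takes the same value on all rational intervals, and by monotonicity on all intervals. The common value $\sup_Ib(I)$ is shift invariant, hence constant by Lemma \ref{l:01}. The same argument applies to $a(I)$. It remains to show that $b(I)<\infty$ and $a(I)>0$ for $I=[-1,1]$.

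Apply \eqref{e:osc} with $t=Ak^{1-H}$ for a large constant $A$, and take a union bound over the $O(2^k)$ relevant values of $j$. The Borel--Cantelli lemma gives $b(I)<\infty$.

For the lower bound, we first show that for fixed $t$,
\begin{equation}\label{e:calm}
\PP\big((z,t)\text{ is not calm for any integer }z\in[0,n^2]\big)\le Ce^{-cn}.
\end{equation}
Indeed, for $z=n,2n,\dots,n^2$, the calmness conditions restricted to $|y|\le n/2$ are independent, and each has probability at least $q_0$. For each $z$, the condition fails at some $|y|>n/2$ with probability at most $Ce^{-cn}$.

Now let $k$ be large, and put $r=2^{-k}$, $n=\lceil r^{-1/4}\rceil$ and $N=\lfloor\alpha k\rfloor$, where $\alpha$ is defined by $p_0^\alpha=2^{-1/8}$. We work with $\cL^{(r)}$. For $1\le m\le n$, let $t_m=m(N+1)$, and let $z_m$ be the least integer in $[0,n^2]$ such that $(z_m,t_m+N)$ is calm, if there is one. Let $E_m$ be the event $E$ of Proposition \ref{p:fast} for the point $(z_m-\ell N/4,t_m)$. Then $E_m\in\cF_{t_m-1}=\cF_{t_{m-1}+N}$, and when $z_m$ exists,
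\[
\PP(E_m\mid\cF_{t_m+N})\ge p_0^{N+1}\ge p_0r^{1/8}.
\]
Conditioning successively from $m=n$ down to $m=1$ and using \eqref{e:calm}, we find that no $E_m$ occurs with probability at most $Cne^{-cn}+\exp(-p_0r^{-1/8})$. This is summable in $k$.

In the original coordinates, the points just used tend to the origin as $k\to\infty$, because $r^{2/3}(n^2+N)\to0$ and $rnN\to0$. By (P2), the origin lies on neither of $\Xi_{\pm1/2}$, and so it lies strictly between them. Hence all points close to the origin are visited only at times in $(-1/2,1/2)$. Thus \eqref{e:fast} shows that a.s., for all large $k$,
\[
\omega_\star(I,\delta_k)\ge c\,\delta_k^HN^{1-H},\qquad\text{where }\delta_k=12\ell Nr^{5/3}.
\]
Since $N\ge c\log(1/\delta_k)$ and $\delta_{k+1}/\delta_k\to2^{-5/3}$, we conclude that $a(I)>0$.

The statement about $\din$ follows from the inequalities $\omega_h^{1/2}\le\omega_{\mathrm{in}}\le\omega_h^{1/2}+\omega_u^{1/3}$, since $\omega_u^{1/3}=O(\delta^{1/5}\log^{2/15}(1/\delta))$.
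\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lil}]
By (P3), we may take $v=0$. Besides the upper limit $\Lambda_\star$ in the statement, consider
\begin{equation}\label{e:two}
\Lambda'_\star=\limsup_{a\le0\le b,\ b-a\downarrow0}|\eta_\star(b)-\eta_\star(a)|/\phi_\star(b-a)\ \ge\Lambda_\star.
\end{equation}
Both are scale invariant, hence constant by Lemma \ref{l:01}. Applying \eqref{e:osc} with $j=-1$ and $t=A(\log k)^{1-H}$ shows that $\Lambda'_\star<\infty$.

To see that $\Lambda_\star>0$, let $r_k=e^{-k^2}$ and $N_k=\lceil\log k/\log(1/p_0)\rceil$, for large $k$. Apply Proposition \ref{p:fast} to $\cL^{(r_k)}$ at the origin with $N=N_k$. Call the resulting events $E_k'$ and $E_k$, and let $C_k$ be the calmness event. In terms of the filtration of $\cL$,
\[
E'_k\in\cF_{r_k}\subseteq\cF_{N_{k+1}r_{k+1}},\qquad\PP(E'_k\mid\cF_{N_kr_k})\ge k^{-1}\ind_{C_k}.
\]
The averages of the $\ind_{C_k}$ with weights $1/k$ lie in $[0,1]$ and have mean $q_0$. By the reverse Fatou lemma, $\sum_kk^{-1}\ind_{C_k}=\infty$ with probability at least $q_0$. L\'evy's conditional Borel--Cantelli lemma now shows that $E'_k$ occurs infinitely often with probability at least $q_0$.

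Given $n$, let $\tau$ be the first $k\ge n$ for which $E'_k$ occurs. Since $\{\tau=k\}\in\cF_{r_k}$, we have
\[
\PP\Big(\bigcup_{k\ge n}E_k\Big)\ge\sum_{k\ge n}\PP(\tau=k,E_k)\ge p_0^2q_0.
\]
So $E_k$ occurs infinitely often with positive probability. On $E_k$, the bound \eqref{e:fast} holds with $v=0$, and there $N_k\ge c\log\log(1/\delta)$. Hence $\limsup_{w\to0}|\eta_\star(w)|/\phi_\star(|w|)>0$ with positive probability. By time reversal, both one-sided upper limits are a.s.\ equal to $\Lambda_\star$, so $\Lambda_\star>0$.
\end{proof}

\section{One-sided volume accumulation: the upper bound in Proposition \ref{p:vol}}\label{s:vol}

\subsection{The regularity of the geodesic}
Let $j_i=\lfloor\Gamma_0(i)\rfloor$, $d_i=|j_{i+1}-j_i|$ and $D_N=\sum_{i=0}^{N-1}d_i$. The next lemma is a continuum form of estimates in \cite{BSS14,BB23}.

\begin{lemma}\label{l:D}
There is a constant $K$ such that $\PP(D_N>KN)\le Ce^{-cN}$ for all $N\ge1$.
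\end{lemma}
\begin{proof}
Let $Y_i(j,j')$ be the maximum of $\cL(x,i;y,i+1)+(x-y)^2$ over $x\in[j,j+1]$ and $y\in[j',j'+1]$. By (L1) and (L2), these variables have a common law with finite exponential moments, and they are independent for distinct $i$. Let $S=\sup_y\{B(y,N)-B(0,N)-|y|\}$. By (L4) and the bound $|\Gamma_0(N)|\le D_N+1$,
\[
\cL(0,0;0,N)\le B(0,0)-B(0,N)\le\sum_{i<N}\big(Y_i(j_i,j_{i+1})-(d_i-1)_+^2\big)+S+D_N+1.
\]
Therefore $D_N\le S+1-\cL(0,0;0,N)+\log W$, where
\[
W=\sum_{k_0=0,\ k_1,\dots,k_N\in\ZZ}\ \prod_{i<N}\exp\Big(Y_i(k_i,k_{i+1})-(|k_{i+1}-k_i|-1)_+^2+2|k_{i+1}-k_i|\Big).
\]
By independence, $\EE W=A^N$ for a finite constant $A$, so $\PP(\log W>(1+\log A)N)\le e^{-N}$. Also $\PP(S>N)\le2e^{-N}$ by (L4). Finally, $\PP(\cL(0,0;0,N)<-N)\le Ce^{-cN}$ by scaling and (L2).
\end{proof}

\subsection{A local event forcing coalescence}
Let $\gamma$ be a geodesic from a point $o$ at time $0$ to a point $q$ at time $1$. We say that $p\in\RR\times(0,1)$ \emph{escapes} from $\gamma$ if there is a geodesic, disjoint from $\gamma$, from $p$ to some point $z$ at time $1$ for which
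\begin{equation}\label{e:esc}
\cL(p;z)-\cL(o;z)\ge\cL(p;q)-\cL(o;q).
\end{equation}
This notion involves only the landscape at times in $[0,1]$.

\begin{lemma}\label{l:esc}
Suppose that $\gamma$ is the initial segment of a semi-infinite geodesic $\Gamma$, and that $p$ does not escape from $\gamma$. Then some semi-infinite geodesic from $p$ agrees with $\Gamma$ on $[1,\infty)$.
\end{lemma}
\begin{proof}
Take any $\Gamma_p$, and let $z$ be its position at time $1$. By (L4),
\[
\cL(p;z)+B(z)\ge\cL(p;q)+B(q),\qquad\cL(o;q)+B(q)\ge\cL(o;z)+B(z).
\]
Adding these gives \eqref{e:esc}, so $\Gamma_p$ must meet $\gamma$. Follow $\Gamma_p$ up to the meeting point and $\Gamma$ afterwards. By (L4), this is a semi-infinite geodesic.
\end{proof}

Let $G(M,n)$ be the following event: for every geodesic $\gamma$ on $[0,1]$ with $|\gamma(0)|,|\gamma(1)|\le M$, there is an open dyadic square of side $2^{-n}$ in $\RR\times(0,1)$ which lies strictly to the right of $\gamma$ and contains no point escaping from $\gamma$. Its complement is an analytic set, so it is measurable for the completed $\sigma$-algebra of the strip. It is increasing in $n$.

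\begin{lemma}\label{l:G}
For each $M$, we have $\PP(G(M,n))\to1$ as $n\to\infty$.
\end{lemma}
\begin{proof}
Fix a realization satisfying (L2) and (L3), and suppose that $G(M,n)$ fails for every $n$. Let $\gamma_n$, from $o_n$ to $q_n$, be a geodesic witnessing the failure. Passing to a subsequence, assume that $\gamma_n$ converges in the sense of (L3) to a geodesic $\gamma$ from $o$ to $q$.

Fix $s\in[1/4,3/4]$ and put $p=(\gamma(s),s)$. By uniform convergence, there are dyadic squares of side $2^{-n}$, strictly to the right of $\gamma_n$, which shrink to $p$. So there are points $p_n\to p$ escaping from $\gamma_n$. Let $\pi_n$ be the corresponding geodesics and $z_n=(y_n,1)$ their endpoints.

For large $n$, the time of $p_n$ lies in $[1/5,4/5]$. By (L2), the left side of \eqref{e:esc} is then at most $-y_n^2/4+C'(1+|y_n|)$, while the right side is at least $-C'$. Here $C'$ depends on the realization but not on $s$. Hence $|y_n|\le C''$, with $C''$ not depending on $s$.

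Along a further subsequence, $\pi_n$ converges in the sense of (L3) to a geodesic $\pi$ from $p$ to a point $z$. At each time in $(s,1)$, we eventually have $\pi=\pi_n\ne\gamma_n=\gamma$. Passing to the limit in \eqref{e:esc} gives
\[
\cL(o;z)\le\cL(o;q)-\cL(p;q)+\cL(p;z)=\cL(o;p)+\cL(p;z).
\]
So following $\gamma$ up to time $s$ and then $\pi$ produces a geodesic $\pi^s$. It agrees with $\gamma$ on $[0,s]$ and is disjoint from $\gamma$ on $(s,1)$.

The geodesics $\pi^s$, for $s\in[1/4,3/4]$, have bounded endpoints and pairwise distinct restrictions to $[1/8,7/8]$. This contradicts (L3).
\end{proof}

\subsection{Proof of the upper bound}
Take $K$ from Lemma \ref{l:D} and set $M=2K+1$. The number of integer sequences $0=k_0,k_1,\dots,k_N$ with $\sum|k_{i+1}-k_i|\le KN$ is at most
\[
e^{KN}\Big(\sum_{d\in\ZZ}e^{-|d|}\Big)^N\le(3e^K)^N.
\]
Choose $\kappa>0$ with $6e^K\kappa^{1/4}\le e^{-1}$, and use Lemma \ref{l:G} to choose $n$ with $\PP(G(M,n))\ge1-\kappa$. Let $G_{i,j}$ be the translate of $G(M,n)$ by the vector $(j,i)$. For a fixed sequence, the events $G_{i,k_i}$ are independent, so at least $N/4$ of them fail with probability at most $2^N\kappa^{N/4}$.

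By a union bound and Lemma \ref{l:D}, with probability at least $1-Ce^{-cN}$, we have $D_N\le KN$ and fewer than $N/4$ of the events $G_{i,j_i}$, $0\le i<N$, fail. In this case, $d_i\le2K$ for at least $N/2$ indices. So for at least $N/4$ indices $i$, the event $G_{i,j_i}$ holds and applies to $\Gamma_0|_{[i,i+1]}$. By Lemma \ref{l:esc}, each of the corresponding strips contributes at least $4^{-n}$ to $V(N)$. Thus
\[
\PP(V(1)<4^{-n-1}N^{-2/3})=\PP(V(N)<4^{-n-1}N)\le Ce^{-cN}.
\]
Taking $N$ of order $\epsilon^{-3/2}$ completes the proof. \qed

\section{Two geodesics in a thin corridor: the proof of Proposition \ref{p:fast}}\label{s:lens}

In this section we work with the rescaled landscape $\sL$ from (L7). Set
\[
R=10^4,\qquad\lambda=2\sqrt R=200,\qquad J_\pm=[\pm1-\tfrac14,\pm1+\tfrac14],\qquad d(x)=\big||x|-1\big|,\qquad U_j=[j,j+1].
\]
The parameter $\rho=(\rho_-,\rho_+)$ will be either $(R,R-5)$ or $(R-5,R)$. For both choices,
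\begin{align}
e_\rho(x,s;y,t)&\le R(t-s)-\lambda|x-y|,\label{e:E1}\\
e_\rho(x,0;y,1)&\le\max\{-(x-y)^2,\ R-\lambda d(x)-\lambda d(y)\},\label{e:E2}\\
e_\rho(x,0;y,1)&=\rho_\pm-2\sqrt{\rho_\pm}\,(d(x)+d(y))\qquad\text{for }x,y\in J_\pm.\label{e:E3}
\end{align}
To see this, note that $\dot\gamma=0$ a.e.\ on $\{\gamma=\pm1\}$, so the integrand defining $e_\rho$ is a.e.\ at most $R-\lambda|\dot\gamma|$. This gives \eqref{e:E1}. It also gives \eqref{e:E2}, on distinguishing whether or not $\gamma$ touches one of the lines $\pm1$.

In \eqref{e:E3}, the stated value is attained by moving to the line $\pm1$ at speed $\sqrt{\rho_\pm}$, waiting there, and leaving at the same speed. No path touching only this line does better, by the bound above with $\rho_\pm$ in place of $R$. Paths touching neither line have weight at most $0$, and those touching the other line have weight at most $R-7\lambda/2$.

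\subsection{The landscape away from the planted segments}
Let $Z_{ij}$ be the maximum of $\sL(x,0;y,1)$ over $U_i\times U_j$. We need to know that conditioning on $A_\rho(L)$ does not raise these variables by much outside the window $W_L=\{-L,\dots,L-1\}^2$.

\begin{lemma}\label{l:far}
For all large $\ell$ and both choices of $\rho$, there is an integer $L\ge4$ such that $\PP(A_\rho(L))>0$ and
\[
\EE\big[e^{Z_{ij}}\mid A_\rho(L)\big]\le4e^{3-2|i-j|}\qquad\text{for all }(i,j)\in\ZZ^2\setminus W_L.
\]
\end{lemma}
\begin{proof}
Let $X=X_{ij}$ be the maximum of $\sL(x,0;y,1)+(x-y)^2$ over $U_i\times U_j$. Then
\[
Z_{ij}\le X-(|i-j|-1)_+^2\le X+3-2|i-j|.
\]
Cover $\ell U_i\times\ell U_j$ by $O(\ell^2)$ unit squares. By (L1) and (L2), there is a $c_0>0$ such that for all large $\ell$ and all $i,j$,
\begin{equation}\label{e:X}
\PP(X>r)\le\exp(-c_0\ell^3r^{3/2}),\qquad r\ge1.
\end{equation}
Put $\beta=3R^{3/2}$. Fix $r_0\ge1$ with $c_0r_0^{3/2}\ge2\beta$, an integer $n>2\beta/c_0$, and a large integer $L_0$. None of these depends on $\ell$.

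By (L7), $\PP(A_\rho(4^nL_0))\ge e^{-\beta\ell^3}$ for large $\ell$. The events $A_\rho(L)$ decrease in $L$. By the choice of $n$, there is therefore an $L\in\{4L_0,4^2L_0,\dots,4^nL_0\}$ for which $A=A_\rho(L)$ satisfies
\begin{equation}\label{e:pig}
\PP(A)\ge e^{-c_0\ell^3/2}\,\PP(A_\rho(L/4)),\qquad\PP(A)\ge e^{-\beta\ell^3}.
\end{equation}
For $r\ge r_0$, \eqref{e:X} and \eqref{e:pig} give $\PP(X>r\mid A)\le\exp(-c_0\ell^3r^{3/2}/2)$. Hence, for large $\ell$,
\begin{equation}\label{e:big}
\EE[e^X\ind\{X>r_0\}\mid A]\le1.
\end{equation}
If $|i-j|\ge L/4$, it follows that $\EE[e^{Z_{ij}}\mid A]\le(e^{r_0}+1)e^{-(|i-j|-1)^2}\le e^{-2|i-j|}$, provided that $L_0$ was chosen large enough.

Now let $|i-j|<L/4$ and $(i,j)\notin W_L$. Then $U_i$ and $U_j$ both lie in $[3L/4,\infty)$ or both lie in $(-\infty,-3L/4]$. The event $A_\rho(L/4)$ contains $A$ and involves only spatial coordinates in $[-L/4,L/4]$. By (L6), \eqref{e:X} and \eqref{e:pig},
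\[
\PP(X>1\mid A)\le\frac{\PP(A_\rho(L/4))\,e^{-c_0\ell^3}+Ce^{-c(\ell L/2)^3}}{\PP(A)}\le e^{-c_0\ell^3/2}+Ce^{(\beta-cL_0^3)\ell^3}.
\]
If $L_0$ was chosen large enough, the right side tends to $0$ as $\ell\to\infty$. With \eqref{e:big}, this gives
\[
\EE[e^X\mid A]\le e+e^{r_0}\PP(X>1\mid A)+1\le4
\]
for large $\ell$, uniformly in $i,j$.
\end{proof}

We now fix $\ell$ and the two values $L=L(\rho)$ from Lemma \ref{l:far}, and set $p_0=\frac12\min_\rho\PP(A_\rho(L(\rho)))$.

\subsection{One strip}
For a continuous function $g\colon\RR\to\RR$, let
\[
g^*_j=\max_{U_j}g,\qquad\Phi(g)=\sum_{j\in\ZZ}e^{g_j^*-|j|},\qquad Tg(x)=\sup_y\{\sL(x,0;y,1)+g(y)\}.
\]
We call $g$ \emph{admissible} if
\begin{itemize}
\item[(A1)] $|g(1)-g(-1)|\le7$;
\item[(A2)] $g(y)\le g(\pm1)+1$ for all $y\in J_\pm$;
\item[(A3)] $\Phi(g)\le e^{17+g(1)}$.
\end{itemize}
An admissible $g$ is bounded above by a multiple of $1+|y|$. By (L2), the supremum defining $Tg$ is then attained and $Tg$ is continuous.

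Given an admissible $g$, we choose $\rho=(R,R-5)$ if $g(1)\ge g(-1)$, and $\rho=(R-5,R)$ otherwise. With $L=L(\rho)$, define
\[
\Far(g)=\sum_{(i,j)\notin W_L}e^{Z_{ij}+g_j^*-|i|},\qquad S(g)=A_\rho(L)\cap\{\Far(g)\le500\,\Phi(g)\}.
\]
Neither admissibility nor the event $S(g)$ changes when a constant is added to $g$. Since $-|i|\le-|j|+|i-j|$ and $\sum_{k\in\ZZ}e^{-|k|}<3$, Lemma \ref{l:far} gives $\EE[\Far(g)\mid A_\rho(L)]\le12e^3\Phi(g)\le250\,\Phi(g)$. By Markov's inequality,
\begin{equation}\label{e:S}
\PP(S(g))\ge p_0.
\end{equation}

\begin{lemma}\label{l:step}
Let $g$ be admissible. On $S(g)$, the following hold almost surely.
\begin{enumerate}
\item Let $|x|\le5/4$, and let $y$ be any maximizer in $Tg(x)$. Then $y\in J_-\cup J_+$, and $y\in J_\pm$ if $x\in J_\pm$. Every $\sL$-geodesic from $(x,0)$ to $(y,1)$ stays in $(-3,3)$.
\item The function $Tg$ is admissible.
\end{enumerate}
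\end{lemma}
\begin{proof}
Normalize $g(1)=0$. By (A3), $g(y)\le18+|y|\le19+d(y)$ for all $y$. By (A1) and (A2), $g\le8$ on $J_-\cup J_+$. Together these give
\begin{equation}\label{e:g8}
g(y)-\lambda d(y)\le8\qquad\text{for all }y.
\end{equation}

(1) Moving from $x$ to the nearer line $\pm1$ at speed $\sqrt{\rho_\pm}$ and staying there shows that $e_\rho(x,0;\pm1,1)\ge R-5-\lambda d(x)$. Using (A1) and $d(x)\le1$, we get
\begin{equation}\label{e:low}
Tg(x)\ge R-13-\lambda d(x)\ge R-13-\lambda.
\end{equation}
If $|y|>L$, then $Tg(x)\le\log\Far(g)+2\le26$, which contradicts \eqref{e:low}. So $|y|\le L$, and \eqref{e:E2} gives
\[
Tg(x)\le\tfrac12+\max\{g(y)-(x-y)^2,\ R-\lambda d(x)-\lambda d(y)+g(y)\}.
\]
The first term in the maximum is at most $20$, so the second term must be the larger one. Comparing with \eqref{e:low} gives $(\lambda-1)d(y)\le33$. Thus $y\in J_-\cup J_+$.

If $x\in J_\pm$ and $y\in J_\mp$, then \eqref{e:E1} gives $Tg(x)\le R+9-3\lambda/2$. If a geodesic from $(x,0)$ to $(y,1)$ reaches $3$ or $-3$, then applying \eqref{e:E1} to its two pieces gives $Tg(x)\le R+9-7\lambda/2$. Both bounds contradict \eqref{e:low}.

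(2) Let $x\in J_\pm$, with maximizer $y\in J_\pm$. By \eqref{e:E3}, $e_\rho(x,0;y,1)\le e_\rho(\pm1,0;y,1)\le\rho_\pm$. Hence
\[
Tg(x)\le\sL(\pm1,0;y,1)+1+g(y)\le Tg(\pm1)+1,
\]
which is (A2) for $Tg$. Taking $x=\pm1$ and using (A2) for $g$, we also get
\begin{equation}\label{e:inc}
-\tfrac12\le Tg(\pm1)-g(\pm1)-\rho_\pm\le\tfrac32.
\end{equation}
If $g(1)-g(-1)\in[0,7]$, then $\rho_+-\rho_-=-5$, and so $Tg(1)-Tg(-1)\in[-7,4]$. The other case is symmetric. This proves (A1) for $Tg$.

For (A3), we separate the pairs outside $W_L$ from those inside, and apply \eqref{e:E2} and \eqref{e:g8} to the latter. This gives
\[
e^{(Tg)^*_i}\le\sum_{j:\,(i,j)\notin W_L}e^{Z_{ij}+g_j^*}+\sum_{j}e^{7/2-2|i-j|+g_j^*}+e^{R+9}.
\]
Multiplying by $e^{-|i|}$ and summing over $i$,
\[
\Phi(Tg)\le(500+3e^{7/2})\Phi(g)+3e^{R+9}\le600e^{17}+3e^{R+9}\le e^{R+11}.
\]
Since $Tg(1)\ge R-6$ by \eqref{e:inc}, this is at most $e^{17+Tg(1)}$.
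\end{proof}

\subsection{Proof of Proposition \ref{p:fast}}
By translation invariance, take $(x,t)=(0,0)$. We use sheared coordinates, in which $(y,s)$ represents the point $(\ell(y+s/4),s)$ of the original plane. Define
\begin{align*}
\sL'(y,s;y',s')&=\sL(y+s/4,s;y'+s'/4,s')+(s'-s)/16+(y'-y)/2,\\
g_i(y)&=\ell^{-2}B(\ell(y+i/4),i)-y/2-i/16.
\end{align*}
By (L1), $\sL'$ has the law of $\sL$. Its geodesics are those of $\cL$ written in the new coordinates. By (L4),
\[
g_i(y)=\max_{y'}\{\sL'(y,i;y',i+1)+g_{i+1}(y')\},
\]
semi-infinite geodesics pass through maximizers, and $g_i-g_i(0)$ is $\cF_i$-measurable.

If $(\ell N/4,N)$ is calm, then $|g_N(y)-g_N(0)+y/2|\le(1+|y|)/10$ for all $y$. This implies (A1) and (A2). It also gives $\Phi(g_N)\le11e^{g_N(0)}$ and $g_N(1)\ge g_N(0)-1$, which imply (A3). So $g_N$ is admissible.

For $-1\le i<N$, let $S_i\in\cF_i$ be the event that $g_{i+1}$ is admissible and that $S(g_{i+1})$ holds for $\sL'$ on the strip of times $[i,i+1]$. This strip is independent of $\cF_{i+1}$. So \eqref{e:S} gives $\PP(S_i\mid\cF_{i+1})\ge p_0$ whenever $g_{i+1}$ is admissible. On $S_i$, the function $g_i$ is admissible by Lemma \ref{l:step}(2). Hence the events
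\[
E'=S_{N-1}\cap\dots\cap S_1,\qquad E=E'\cap S_0\cap S_{-1}
\]
satisfy the required probability bounds. It remains to show that $E\subseteq\Fast_N(0,0)$.

Work on $E$. For each sign, consider the set of $y\in[-1,1]$ for which $g_{-1}(y)$ has a maximizer in $J_\pm$. These two sets are closed. By Lemma \ref{l:step}(1), they are non-empty and cover $[-1,1]$, so they share a point $y_*$. By (L4), there are semi-infinite geodesics $\gamma_\pm$ from $(y_*,-1)$ with $\gamma_\pm(0)\in J_\pm$. Applying Lemma \ref{l:step}(1) in successive strips, we find that
\[
\gamma_\pm(i)\in J_\pm\quad\text{for }i=0,\dots,N,\qquad|\gamma_\pm|<3\quad\text{on }[-1,N].
\]

Choose one interface from $(y_*,-1)$, and let $w_\pm$ be the times of the corners that it forms with $\gamma_\pm$. The paths $\Xi_{w_\pm}$ coincide below height $-1$. So in the original plane, the region lying weakly between them and at height at most $N$ has area at most $6\ell(N+1)\le12\ell N$.

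The points with sheared coordinates $(0,0)$ and $(0,N)$ are strictly between the two paths, so both are visited during $(w_-,w_+)$. Starting from time $0$, run $\eta$ forwards or backwards towards a visit to $(0,N)$, and stop at the first time $w$ at which $\eta_u(w)=N$. The piece of the curve traced in this way lies in the region just described, so $|w|\le12\ell N$ by (P2). Since $\eta(w)$ lies between $\gamma_-$ and $\gamma_+$, we also have $\eta_h(w)\ge\ell(N/4-5/4)\ge N/8$. Thus $\Fast_N(0,0)$ holds. \qed

\section{Fractal geometry in the volume parametrization}\label{s:dim}

\begin{proof}[Proof of Theorem \ref{t:dim}]
Since $\eta$ is onto, the second identity follows from the first with $E=\eta^{-1}(A)$. By countable stability of dimension, we may assume that $E\subseteq[-M,M]$. H\"older continuity gives $\dim_{\mathrm{in}}\eta(E)\le5\dim E$.

For the converse, fix $\alpha>5$. By Theorem \ref{t:mod}, for all small $r$, every interval of length $r^\alpha$ meeting $[-M,M]$ has an image of $\din$-diameter at most $r$. Let $S$ be a set of $\din$-diameter at most $r$. Consider those intervals $[jr^\alpha,(j+1)r^\alpha]$ which meet $[-M,M]$ and whose images meet $S$. Their images lie in a single $\din$-ball of radius $2r$, which has area at most $128r^5$. By (P2), each image has area $r^\alpha$ and the images overlap in null sets. So there are at most $128r^{5-\alpha}$ such intervals.

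Let $d>\dim_{\mathrm{in}}\eta(E)$, and cover $\eta(E)$ by sets of diameters at most $r_i$, where the $r_i$ are arbitrarily small and $\sum r_i^d\le1$. The corresponding intervals cover $E$. With $\beta=(d+\alpha-5)/\alpha$, the sum of the $\beta$th powers of their lengths is at most $128\sum r_i^d\le128$. Thus $\dim E\le\beta$. Now let $\alpha\downarrow5$ and $d\downarrow\dim_{\mathrm{in}}\eta(E)$.
\end{proof}

\section{The variation process}\label{s:var}

\subsection{Proof of Theorem \ref{t:var}(1)}
For $a>0$, let
\[
X(v,a)=a^{-1}\sum_{\star=h,u}|\eta_\star(v+a)-\eta_\star(v)|^{1/H_\star}.
\]
By (P3), the law of this field is invariant under translations in $v$ and under $(v,a)\mapsto(\beta v,\beta a)$. By Theorem \ref{t:tail}, $X(0,1)$ has all moments; let $\mu$ be its mean. The ergodic theorem and Lemma \ref{l:01} give
\[
\zeta(T):=\Big\|\frac1T\int_0^TX(w,1)\,dw-\mu\Big\|_2\longrightarrow0\qquad\text{as }T\to\infty.
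\]
By continuity and dominated convergence, $\xi(\theta):=\sup_{1\le\beta\le1+\theta}\|X(0,\beta)-X(0,1)\|_2\to0$ as $\theta\to0$.

For $v>0$, let $Q(a,b,v)=\mathrm{Cov}(X(0,a),X(v,b))$. For $\beta\in[1,1+\theta]$,
\[
|Q(a,b,v)-Q(a,b,\beta v)|=|Q(\beta a,\beta b,\beta v)-Q(a,b,\beta v)|\le C\xi(\theta).
\]
Averaging over $\beta$ and using the Cauchy--Schwarz inequality and scaling, we obtain
\[
|Q(a,b,v)|\le C\xi(\theta)+C\zeta(\theta v/b).
\]
So $Q(a,b,v)\to0$ as $b/v\to0$, uniformly in $a$.

Now take a partition of $I$ into intervals $[v_i,v_i+a_i]$ with mesh at most $\delta$. The sum in the theorem equals $\sum a_iX(v_i,a_i)$, and its mean is $\mu|I|$. In its variance, the pairs with $|v_i-v_j|\ge\sqrt\delta$ contribute $o(1)$ by the above. The remaining pairs have total weight $\sum a_ia_j=O(\sqrt\delta)$. This proves convergence in $L^2$. By Minkowski's inequality the sums are bounded in every $L^p$, so the convergence holds in every $L^p$. \qed

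\subsection{Proof of Theorem \ref{t:var}(2)}
We follow the scheme of \cite{Tay72}, drop the index from $\phi_\star$ and $\psi_\star$, and show that $m_\star=(\Lambda')^{1/H}$, where $\Lambda'=\Lambda'_\star\in(0,\infty)$ is the constant in \eqref{e:two}. Note that $\psi$ is increasing near $0$, and that $\psi(A\phi(\delta))\sim A^{1/H}\delta$ as $\delta\to0$ for each $A>0$. By (P3) and Fubini's theorem, a.s.\ the upper limit \eqref{e:two}, taken over intervals containing $v$ instead of $0$, equals $\Lambda'$ for a.e.\ $v$. Fix $\epsilon\in(0,\Lambda')$.

Almost every point of $I$ lies in arbitrarily short intervals $J$ with $|\Delta\eta_\star|\ge(\Lambda'-\epsilon)\phi(|J|)$. By Vitali's covering theorem, finitely many disjoint such intervals, contained in $I$ and of length at most $\delta$, cover all of $I$ except a set of measure at most $\epsilon$. Completing them to a partition shows that the limit is at least $(\Lambda'-\epsilon)^{1/H}(|I|-\epsilon)$.

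For the upper bound, \eqref{e:osc} allows us to choose a constant $A$ so large that
\[
\EE\big[O_{k,j}^{1/H}\ind\{O_{k,j}>A\phi(2^{-k-1})\}\big]\le C2^{-k}k^{-2}
\]
for all large $k$. Therefore a.s., for every $M$,
\begin{equation}\label{e:sum}
\sum_{k\ge4}\ \sum_{|j|\le M2^k}O_{k,j}^{1/H}\ind\{O_{k,j}>A\phi(2^{-k-1})\}<\infty.
\end{equation}
Take any partition of $I$ of mesh at most $\delta$, and sort its intervals $J$ according to the ratio $|\Delta\eta_\star|/\phi(|J|)$.
\begin{itemize}
\item Intervals with ratio at most $\Lambda'+\epsilon$ contribute at most $(1+o(1))(\Lambda'+\epsilon)^{1/H}|I|$.
\item Intervals with ratio in $(\Lambda'+\epsilon,A]$ lie in the union of all subintervals of $I$ having length at most $\delta$ and ratio above $\Lambda'+\epsilon$. This union decreases to a null set as $\delta\to0$. Since each such $J$ contributes $O(|J|)$, their total contribution is $o(1)$.
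\item An interval with ratio above $A$ and length in $(2^{-k-1},2^{-k}]$ lies in some $[j2^{-k},(j+2)2^{-k}]$ with $O_{k,j}>A\phi(2^{-k-1})$. Each pair $(k,j)$ arises at most four times, and $\psi(x)\le x^{1/H}$ for small $x$. So these intervals contribute at most four times a tail of the series \eqref{e:sum}, which is $o(1)$.
\end{itemize}
All three bounds are uniform in the partition. Letting $\delta\to0$ and then $\epsilon\to0$ completes the proof. \qed

\end{document}
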